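\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[Removing exceptional projections]{On the Removal of Exceptional Sets of Orthogonal Projections by Polynomial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Rea}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
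\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notations}

\begin{document}

\begin{abstract} We show that the exceptional set in Marstrand's projection theorem becomes empty when the set being projected is bent slightly. If $K \subset \C$ is any analytic set, then, for almost every $a \in \C$, \emph{every} orthogonal projection of $\{z + az^{2} : z \in K\}$ has Hausdorff dimension $\min\{\dim K,1\}$, and positive length if $\dim K > 1$. Degree two is optimal. In $\R^{n}$, almost every polynomial map of a fixed degree, independent of $K$, removes all the exceptions from any given finite-dimensional smooth family of submersions.
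\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Is there any way to get rid of the exceptional directions in Marstrand's projection theorem? Let $K \subset \R^{2}$ be an analytic set of Hausdorff dimension $\dim K$, and write $\pi_{e}(x) = x \cdot e$ for $e \in S^{1}$. The theorem \cite{Mar} states that, for almost every $e$, the set $\pi_{e}(K)$ has dimension $\min\{\dim K,1\}$, and has positive length if $\dim K > 1$. The other directions are called \emph{exceptional}. Their dimension was estimated by Kaufman \cite{Ka} and Falconer \cite{Fa}, and the sharp bound
\begin{displaymath} \dim \{e : \dim \pi_{e}(K) \leq u\} \leq \max\{2u - \dim K,0\}, \qquad u < \min\{\dim K,1\}, \end{displaymath}
is due to Ren and Wang \cite{RW}, building on work of Orponen and Shmerkin \cite{OS}. In other respects the exceptional set can be huge. Orponen \cite{Or} constructed a compact set of positive length whose projections are zero-dimensional in a dense $G_{\delta}$-set of directions. So, for general sets, nothing can be said about the packing dimension or the category of the exceptions.

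Better results have so far required structure in $K$. Planar self-similar sets containing an irrational rotation lose no dimension in any direction, by Peres and Shmerkin \cite{PS} and Hochman and Shmerkin \cite{HS}. Without rotations there are at most countably many such losses, by Wu \cite{Wu}. Many random fractals have no exceptional directions, see \cite{RS,SS}. Our main result says that \textbf{every} analytic set is this well behaved after an arbitrarily small quadratic perturbation. We identify $\R^{2}$ with $\C$.

\begin{thm}\label{main} Let $K \subset \C$ be an analytic set, and write $\varphi_{a}(z) = z + az^{2}$. Then, for Lebesgue almost every $a \in \C$,
\begin{displaymath} \dim \pi_{e}(\varphi_{a}(K)) = \min\{\dim K,1\} \quad \text{for \textbf{every} } e \in S^{1}, \end{displaymath}
and, if $\dim K > 1$, then $\calH^{1}(\pi_{e}(\varphi_{a}(K))) > 0$ for \textbf{every} $e \in S^{1}$. The same holds with $\varphi_{a}$ replaced by almost every quadratic polynomial map $\R^{2} \to \R^{2}$.
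\end{thm}

\begin{remark} Invertible affine maps only permute the exceptional directions, so the degree cannot be lowered. Completing the square gives an equivalent form of the first assertion: for almost every $b \in \C$, the set $\{(z + b)^{2} : z \in K\}$ has no exceptional directions. The proof also shows that, for $u < \min\{\dim K,1\}$,
\begin{equation}\label{aBound} \dim \{a \in \C : \dim \pi_{e}(\varphi_{a}(K)) \leq u \text{ for some } e \in S^{1}\} < 2. \end{equation}
\end{remark}

The phenomenon is not confined to the plane, or to orthogonal projections. By an \emph{$N$-parameter family of submersions} we mean a smooth map $(\lambda,x) \mapsto g_{\lambda}(x)$ from an open set $W \subset \Lambda \times \R^{n}$ to an $m$-dimensional manifold. Here $\Lambda$ is an $N$-dimensional manifold, $N \geq 1$, and each $g_{\lambda}$ is a submersion whose domain omits at most one point of $\R^{n}$. No transversality in $\lambda$ is assumed.

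\begin{thm}\label{poly} Let $(g_{\lambda})$ be an $N$-parameter family of submersions, let $K \subset \R^{n}$ be analytic, and let $d \geq 4\lceil N/m \rceil - 1$. Then almost every polynomial map $P \colon \R^{n} \to \R^{n}$ of degree at most $d$ satisfies
\begin{displaymath} \dim g_{\lambda}(P(K)) = \min\{\dim K,m\} \quad \text{for \textbf{every} } \lambda \in \Lambda, \end{displaymath}
and, if $\dim K > m$, then $\calH^{m}(g_{\lambda}(P(K))) > 0$ for every $\lambda \in \Lambda$.
\end{thm}

\begin{cor} For $n \geq 2$, the conclusions of Theorem \ref{poly} hold for
\begin{itemize}
\item[(i)] the orthogonal projections onto all $m$-planes, if $d \geq 4(n - m) - 1$ and $m < n$,
\item[(ii)] the radial projections from all points of $\R^{n}$, if $d \geq 7$,
\item[(iii)] the distance functions $x \mapsto |x - y|$ for all $y \in \R^{n}$, if $d \geq 4n - 1$.
\end{itemize}
\end{cor}

In (i), degree at least $n - m + 1$ is necessary: if $K$ lies on a line and $d \leq n - m$, then $P(K)$ lies in an $(n - m)$-plane, and some projection maps it to a point. So our degree has the right order of magnitude, but we have not found the optimal value for $n \geq 3$.

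Both theorems come from exceptional set estimates. It is classical that a typical smooth map preserves the dimension of a given set, see \cite{HK,SY}. The general quantitative result is due to Peres and Schlag \cite{PSc}: for a smooth transversal family $f_{p} \colon \R^{n} \to \R^{m}$ with $L$ parameters,
\begin{equation}\label{PSBound} \dim \{p : \dim f_{p}(K) \leq u\} \leq L - m + u, \qquad u < \min\{\dim K,m\}. \end{equation}
The codimension here is at most $m$, and tends to zero as $u \nearrow m$. To dispose of an $N$-parameter family of maps at once, we need codimension at least $N$ for \textbf{all} $u$. Transversality is a condition on two points at a time. It turns out that four points suffice to delete the term $u$ from \eqref{PSBound}, and each further four points give another $m$ codimensions.

\begin{definition} Let $U \subset \R^{L}$ and $\Omega \subset \R^{n}$ be open, and let $(p,x) \mapsto f_{p}(x)$ be a smooth map $U \times \Omega \to \R^{m}$. The family $(f_{p})$ is \emph{$q$-flexible}, if the following holds for every closed ball $B \subset \Omega$, with $C$ locally bounded in $p$. Given $x_{1},\ldots,x_{q} \in B$ and $h \in C^{q - 1}(B;\R^{m})$, there is $\zeta \in \R^{L}$ such that
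\begin{displaymath} |\zeta| \leq C\|h\|_{C^{q - 1}(B)} \quad \text{and} \quad D_{p}f_{p}(x_{i})\zeta = h(x_{i}), \qquad 1 \leq i \leq q. \end{displaymath}
\end{definition}

\begin{thm}\label{flex} Let $k \geq 1$, let $(f_{p})$ be $4k$-flexible, and let $K \subset \Omega$ be analytic. Then
\begin{displaymath} \dim \{p : \dim f_{p}(K) \leq u\} < L - km, \qquad 0 \leq u < \min\{\dim K,m\}. \end{displaymath}
If $\dim K > m$, then also $\dim \{p : \calH^{m}(f_{p}(K)) = 0\} < L - km$.
\end{thm}

Polynomials of degree $q - 1$ are $q$-flexible. Quadratic polynomials are not $4$-flexible, since they cannot interpolate at four collinear points. They need a separate argument.

\begin{thm}\label{quad} Let $\calV$ be an $L$-dimensional vector space of real polynomials on $\R^{2}$ of degree at most two, containing the real and imaginary parts of $z$ and $z^{2}$. Then the conclusions of Theorem \ref{flex} hold, with $m = k = 1$, for the family $f_{p} = p$, $p \in \calV$.
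\end{thm}

\begin{remark} That non-linear families can beat \eqref{PSBound} is known in other settings. Shmerkin \cite{Sh} and Raz and Zahl \cite{RZ} obtain improvements for $u$ close to $\dim K/2$. For radial projections, Orponen, Shmerkin and Wang \cite{OSW} gain a full dimension by using the geometry of lines. For distances, the recently announced solution \cite{OA} of Falconer's problem applies to sets of dimension above $n/2$. We use none of these results, and we know of no earlier theorem that empties the exceptional set of an arbitrary analytic set by a finite-dimensional perturbation.
\end{remark}

Here is the idea for $m = k = 1$. Let $\mu$ be a $t$-dimensional measure on $K$. Kaufman's argument computes the \emph{mean}, over $p$, of the $\mu \times \mu$-measure of the pairs with $|f_{p}(x) - f_{p}(y)| \leq \delta$. We compute the \emph{variance}. For well-separated $x$ and $y$, two such pairs are uncorrelated unless they nearly coincide, so the variance is about $\delta^{1 + 2t}$. The value $\delta^{u}$ is then exceeded with probability $\delta^{1 + 2(t - u)}$, which is small enough to survive a union bound over $\delta^{-1}$ directions. The difficulties come from pairs with $x$ close to $y$, for which this variance bound is false, and, in the quadratic case, from collinear quadruples.

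The variance computation is a relative of the high-low method \cite{GSW}, and discarding heavy tubes before an $L^{2}$-estimate is an idea familiar from \cite{GIOW}. The collinear quadruples are controlled by the two-ends Furstenberg estimate of Wang and Wu \cite{WW}. This is the only deep external input, and it is not needed for Theorems \ref{poly} and \ref{flex}.

\section{Notations and the proofs of Theorems \ref{main} and \ref{poly}}

\begin{notation} A \emph{dyadic number} is an integer power of two, and sums over scales always run over dyadic numbers. We write $\mu^{j}$ for the $j$-fold product of a measure $\mu$, and $f_{\sharp}\mu$ for its image under $f$. The notation $A \lesssim B$ means $A \leq CB$, where $C$ may depend on the fixed data (families, measures, exponents) but never on the scales. We freely use Frostman's lemma and the differentiation theory of measures, see \cite{Ma}.
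\end{notation}

In this section we take Theorems \ref{flex} and \ref{quad} for granted. The upper bounds for dimension in Theorems \ref{main} and \ref{poly} are trivial, so we may assume $\dim K > 0$.

\begin{proof}[Proof of Theorem \ref{main}] Let $\calV = \{\Rea(\alpha z^{2} + \beta z) : \alpha,\beta \in \C\} \cong \C^{2}$, and let $E \subset \calV$ be either of the exceptional sets in Theorem \ref{quad}. Then $\dim E < 3$. Since $E$ is invariant under positive scalars, the set $E_{1} = E \cap \{|\beta| = 1\}$ has $\dim E_{1} \leq \dim E - 1 < 2$. Now $\pi_{e} \circ \varphi_{a} = \Rea(\bar{e}az^{2} + \bar{e}z)$. So, if $\pi_{e} \circ \varphi_{a} \in E$ for some $e$, then $a$ lies in the image of $E_{1}$ under $(\alpha,\beta) \mapsto \alpha/\beta$. This gives \eqref{aBound} and its analogue for length. Let $u \nearrow \min\{\dim K,1\}$ along a sequence.

For the last assertion, let $\calV$ consist of all real quadratics. The map $(P,e) \mapsto (e \cdot P,e^{\perp} \cdot P,e)$ is a diffeomorphism of $\calV^{2} \times S^{1}$. Hence the pairs $(P,e)$ with $e \cdot P \in E$ form a set of dimension at most $\dim E + L + 1 < 2L$, whose projection to $\calV^{2}$ is null.
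\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}] We use Kergin interpolation \cite{Ke,Mi}. If $x_{1},\ldots,x_{q}$ lie in a ball $B$ and $h \in C^{q - 1}(B)$, then
\begin{displaymath} x \mapsto \sum_{j = 0}^{q - 1} \int_{\Sigma_{j}} D^{j}h(s_{0}x_{1} + \cdots + s_{j}x_{j + 1})[x - x_{1},\ldots,x - x_{j}] \, ds, \end{displaymath}
where $\Sigma_{j}$ is the standard simplex, is a polynomial of degree at most $q - 1$ agreeing with $h$ at the points $x_{i}$. Its coefficients are $\lesssim \|h\|_{C^{q - 1}(B)}$.

Let $k = \lceil N/m \rceil$, let $L_{0}$ be the dimension of the space of maps $P$, and set $f_{(P,\lambda)} = g_{\lambda} \circ P$. Cover the open set of triples $(P,\lambda,x)$ where this is defined by countably many products $U \times \Omega$, so small that $\lambda$ and the values of $f$ stay in single charts. On each product the family is $4k$-flexible. Indeed, let $R(x)$ be a right inverse of $Dg_{\lambda}(P(x))$ depending smoothly on the data, and take $\zeta = (Q,0)$, where $Q$ is the Kergin interpolant of $Rh$ at the $4k$ given points.

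Fix $0 \leq u < t < \dim K$ with $u < m$, and with $t > m$ if $\dim K > m$. Let $\mu$ be a $t$-Frostman measure on a compact subset of $K$. If $\mu(\Omega) > 0$, then $\dim (K \cap \Omega) \geq t$. By Theorem \ref{flex}, the exceptional pairs $(P,\lambda) \in U$ for $K \cap \Omega$ have dimension less than $L_{0} + N - km \leq L_{0}$, so their first coordinates form a null set. Finally, almost every $P$ is non-constant on $\spt \mu$. For such $P$ and any $\lambda$, some triple $(P,\lambda,x)$ with $x \in \spt \mu$ lies in one of our products, and then $\mu(\Omega) > 0$. Let $u \nearrow \min\{\dim K,m\}$.
\end{proof}

\section{Proof of Theorem \ref{flex}}

Most of this section is also needed for Theorem \ref{quad}, so we treat two cases together. Let $B \subset \Omega$ be a closed ball of diameter at most one, and define a normed space $\calX$ of real test functions on $B$:
\begin{itemize}
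\item[(F)] the family is $4k$-flexible, and $\calX = C^{4k - 1}(B)$;
\item[(Q)] the family is that of Theorem \ref{quad}, $m = k = 1$, and $\calX = \calV$.
\end{itemize}

\subsection{A reduction} Let $\mu$ be a probability measure on $B$ with $\mu(B(x,r)) \lesssim r^{t}$, where $0 < t \leq m + 1$. Set
\begin{displaymath} G_{A}^{v}(p) := \{x \in B : f_{p\sharp}\mu(B(f_{p}(x),r)) \leq Ar^{v} \text{ for all } r > 0\}. \end{displaymath}
We call $p$ \emph{$v$-regular}, if $\mu(G_{A}^{v}(p)) \to 1$ as $A \to \infty$. Every $p$ is $0$-regular, and $v$-regularity implies $\dim f_{p}(\spt \mu) \geq v$. We will improve the exponent in small steps.

\begin{proposition}\label{step} Let $0 \leq v < \min\{t,m\}$, and write
\begin{displaymath} \kappa := \frac{(t - v)^{2}}{2t}, \qquad c := \frac{\kappa}{20}. \end{displaymath}
Let $\nu$ be a compactly supported probability measure on $U$ with $\nu(B(p,r)) \lesssim r^{L - km - c}$. Then $\nu$-almost every $v$-regular parameter $p$ is $v'$-regular for all $v' < \min\{v + \kappa/3,m\}$. If $v + \kappa/3 \geq m$, then moreover $f_{p\sharp}\mu \ll \calH^{m}$ for these $p$.
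\end{proposition}

This implies Theorems \ref{flex} and \ref{quad}. Indeed, given $u < \min\{\dim K,m\}$, choose $t$ and $u'$ with $u < u' < \min\{t,m\}$ and $t < \dim K$, and let $\mu$ be supported in $K$. For $v \leq u'$ we have $\kappa \geq \kappa_{0} := (t - u')^{2}/2t$. After finitely many steps, we find that $\nu$-almost every $p$ is $u'$-regular, whenever $\nu(B(p,r)) \lesssim r^{L - km - \kappa_{0}/20}$. The parameters which are not $u'$-regular form a Borel set, and by Frostman's lemma its dimension is at most $L - km - \kappa_{0}/20$. If $\dim K > m$, take $t > m$ and $u'$ so close to $m$ that $u' + \kappa_{0}/3 \geq m$. One more step gives absolute continuity.

From now on $t,v,\kappa,c,\mu,\nu$ are fixed. Note that $2\kappa \leq t - v$.

\begin{lemma}\label{enough} The conclusion of Proposition \ref{step} holds at $p$, if there are Borel sets $G$ with $\mu(G)$ arbitrarily close to one such that, for all small dyadic $\delta$,
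\begin{equation}\label{goal} \sum_{I} \mu(G \cap f_{p}^{-1}(I))^{2} \lesssim_{p,G} \delta^{m} + \delta^{v + \kappa/3}. \end{equation}
Here $I$ runs over the dyadic cubes in $\R^{m}$ of side $\delta$.
\end{lemma}

\begin{proof} Let $\tau = f_{p\sharp}(\mu|_{G})$. By \eqref{goal}, $\tau$ has finite $v'$-energy, and an $L^{2}$-density if $v + \kappa/3 \geq m$. So $\sup_{r} r^{-v'}\tau(B(y,r)) < \infty$ for $\tau$-almost every $y$. The ratio $\tau(B(y,r))/f_{p\sharp}\mu(B(y,r))$ has a positive limit as $r \to 0$ for $\tau$-almost every $y$, so the same bound holds for $f_{p\sharp}\mu$. Let $\mu(G) \to 1$.
\end{proof}

\subsection{Thin families of pairs} For dyadic $D \leq 1$, let
\begin{displaymath} Z_{D} := \{(x,y) \in B \times B : D/2 < |x - y| \leq D\}, \end{displaymath}
so that $\mu^{2}(Z_{D}) \lesssim D^{t}$. To $z = (x,y) \in Z_{D}$ we associate the reversed pair $\bar{z} = (y,x)$, the unit vector $e_{z} = (x - y)/|x - y|$, and the functional
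\begin{displaymath} \Delta_{z}h := \frac{h(x) - h(y)}{|x - y|}, \qquad h \in \calX. \end{displaymath}
Pairs are compared using the pseudometric $d(z,z') := \|\Delta_{z} - \Delta_{z'}\|_{\calX^{\ast}}$. We have $\|\Delta_{z}\| \lesssim 1$ and $\Delta_{\bar{z}} = -\Delta_{z}$.

\begin{definition} A \emph{thin family} consists of Borel sets $\calL_{\rho,D} \subset Z_{D}$, for dyadic $\rho \leq D \leq 1$, which are invariant under $z \mapsto \bar{z}$, shrink as $\rho$ decreases, and satisfy
\begin{equation}\label{thin} \mu^{4}\{(z,z') \in \calL_{\rho,D} \times \calL_{\rho,D} : d(z,z') \leq r/D\} \lesssim r^{2v + 2\kappa}, \qquad r \geq \rho. \end{equation}
\end{definition}

It is essential that a thin family does not depend on $p$. The next proposition is the core of the proof.

\begin{proposition}\label{energy} Fix a thin family. For $\nu$-almost every $p$ and every $\varepsilon > 0$, there is a Borel set $X$ with $\mu(X) < \varepsilon$ such that, for all small dyadic $\delta$,
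\begin{displaymath} \int_{\calC_{\delta}} |x - y|^{-c} \, d\mu^{2}(x,y) \lesssim_{p,\varepsilon} \delta^{m} + \delta^{v + \kappa/3}. \end{displaymath}
Here $\calC_{\delta}$ is the set of pairs $x,y \in B \setminus X$ such that $f_{p}(x)$ and $f_{p}(y)$ lie in a common dyadic $\delta$-cube, and either $|x - y| \leq \delta$, or $(x,y) \in \calL_{\delta,D}$ for some $D > \delta$.
\end{proposition}

We need some notation. Fix an even Schwartz function $\psi \geq 0$ on $\R^{m}$ with $\psi \geq 1$ on $[-1,1]^{m}$ and $\spt \hat{\psi} \subset B(0,1)$. Write $\psi_{\rho} = \rho^{-m}\psi(\cdot/\rho)$. Since $\hat{\psi}$ is even,
\begin{equation}\label{vanish} |\hat{\psi}(\rho\xi) - \hat{\psi}(2\rho\xi)| \lesssim (\rho|\xi|)^{2}. \end{equation}
Let $\eta > 0$ be a small constant, chosen later, and let $\ell = \ell(\rho)$ be the dyadic number in $(\rho^{\eta}/2,\rho^{\eta}]$. For dyadic $\rho \leq r < D \leq 1$ and dyadic cubes $I,J \subset \R^{n}$ of side $\ell$, put
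\begin{displaymath} Q^{I,J}(p) := \frac{r^{2}}{\rho^{2}} \int_{\frac{1}{2r} < |\xi| \leq \frac{1}{r}} [\hat{\psi}(\rho\xi) - \hat{\psi}(2\rho\xi)] \int_{\calL_{\rho,D} \cap (I \times J)} e^{2\pi i \xi \cdot (f_{p}(x) - f_{p}(y))} \, d\mu^{2} \, d\xi. \end{displaymath}
Call pairs of cubes $(I_{i},J_{i})$ \emph{separated}, if the sets $I_{i} \cup J_{i}$ are at distance at least $\ell$ from each other. Finally, let
\begin{displaymath} M_{\rho,r,D}(p) := \max \min_{1 \leq i \leq k} |Q^{I_{i},J_{i}}(p)|, \end{displaymath}
where the maximum is over all separated $k$-tuples of pairs.

\begin{lemma}\label{variance} There is $C = C(n,m,k)$ such that
\begin{displaymath} \int M_{\rho,r,D} \, d\nu \lesssim \ell^{-C}\rho^{-c}r^{v + \kappa - m}. \end{displaymath}
\end{lemma}

\begin{proof} Fix a separated $k$-tuple, and write $F = \prod_{i} Q^{I_{i},J_{i}}$ and $w = r/D$. Let $\chi \geq 0$ be a smooth function with compact support in $U$, equal to one near $\spt \nu$. We first show that, for $|\alpha| \leq L$,
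\begin{equation}\label{L2} w^{2|\alpha|} \int \chi |\partial^{\alpha}F|^{2} \, dp \lesssim \ell^{-C}w^{km}r^{2k(v + \kappa - m)}. \end{equation}
Expand the square. The left hand side becomes an integral over frequencies $\xi_{i},\xi_{i}'$ and pairs $z_{i},z_{i}' \in \calL_{\rho,D} \cap (I_{i} \times J_{i})$, with a weight which is bounded by \eqref{vanish}, of the quantities
\begin{equation}\label{osc} \int a(p) e^{2\pi i \Lambda(f_{p})} \, dp. \end{equation}
Here $\Lambda = \sum_{i} \Lambda_{i}$ is the functional on $\calX^{m}$ given by
\begin{displaymath} \Lambda_{i}(h) = \xi_{i} \cdot (h(x_{i}) - h(y_{i})) - \xi_{i}' \cdot (h(x_{i}') - h(y_{i}')). \end{displaymath}
The amplitude $a$ is supported in $\spt \chi$ and has bounded derivatives of all orders, because every $p$-derivative of $\xi_{i} \cdot (f_{p}(x_{i}) - f_{p}(y_{i}))$ is $\lesssim D/r = w^{-1}$.

All the $p$-derivatives of the phase $\Lambda(f_{p})$ are $\lesssim \|\Lambda\|$. Conversely, $|\nabla_{p}\Lambda(f_{p})| \gtrsim \|\Lambda\|$. This is trivial in case (Q). In case (F), $\Lambda(h)$ depends only on the values of $h$ at $4k$ points, so flexibility gives $\Lambda(h) = \nabla_{p}\Lambda(f_{p}) \cdot \zeta$ with $|\zeta| \lesssim \|h\|$. By repeated integration by parts, \eqref{osc} is $\lesssim_{j} (1 + \|\Lambda\|)^{-j}$ for every $j$. Thus the region $\|\Lambda\| \geq \ell^{-1}$ contributes less than any power of $\rho$, and can be ignored.

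In the remaining region, $\|\Lambda_{i}\| \lesssim R := \ell^{-4k}$ for every $i$. For $k \geq 2$, this is seen by multiplying the test functions with a bump function which equals one on $I_{i} \cup J_{i}$ and vanishes on the other cubes. It remains to estimate the measure of $\{\|\Lambda_{i}\| \lesssim R\}$ for one index $i$, which we drop from the notation.

Testing with linear functions shows that, for fixed $z,z',\xi$, the vector $\xi'$ lies in a ball of radius $\lesssim R/D$. Testing with $h\xi/|\xi|$, $h \in \calX$, gives
\begin{displaymath} \|\lambda \Delta_{z} - \lambda'\Delta_{z'}\| \lesssim R, \qquad \lambda = |x - y||\xi| \gtrsim w^{-1}, \end{displaymath}
for some $\lambda' \in \R$. Linear $h$ yield $|\lambda e_{z} - \lambda'e_{z'}| \lesssim R$, so $|\lambda - |\lambda'|| \lesssim R$. Hence either $d(z,z') \lesssim Rw$ or $d(z,\overline{z'}) \lesssim Rw$. By \eqref{thin}, the measure in question is
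\begin{displaymath} \lesssim r^{-m}(R/D)^{m}(Rr)^{2v + 2\kappa} \leq \ell^{-C}w^{m}r^{2(v + \kappa - m)}. \end{displaymath}
Multiplying these bounds over $i$ proves \eqref{L2}.

Now cover $\spt \nu$ by a grid of cubes of side comparable to $w$, on which $\chi = 1$. Each has $\nu$-measure $\lesssim w^{L - km - c}$. Applying Sobolev's inequality in every cube, and then \eqref{L2}, we get
\begin{displaymath} \int |F|^{2} \, d\nu \lesssim w^{-km - c}\sum_{|\alpha| \leq L} w^{2|\alpha|}\int \chi|\partial^{\alpha}F|^{2} \, dp \lesssim \ell^{-C}\rho^{-c}r^{2k(v + \kappa - m)}. \end{displaymath}
Finally, $M_{\rho,r,D}^{2k}$ is at most the sum of $|F|^{2}$ over the $\lesssim \ell^{-2nk}$ relevant tuples. The lemma follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}] Fix $p$. Among the pairs $(I,J)$ with $|Q^{I,J}(p)| > M_{\rho,r,D}(p)$, a maximal separated family has at most $k - 1$ members. So there is a union $X_{\rho,r,D}$ of $\lesssim 1$ cubes of side $\ell(\rho)$ such that
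\begin{equation}\label{outside} |Q^{I,J}(p)| \leq M_{\rho,r,D}(p), \qquad I,J \not\subset X_{\rho,r,D}. \end{equation}
Let $\rho_{0}$ be a small dyadic number, and let $X_{\rho}$ be the union of all the sets $X_{\rho',r,D}$ with $\rho \leq \rho' < \rho_{0}$. This is a union of dyadic cubes of side $\ell(\rho)$, and it grows as $\rho$ decreases. The set $X = \bigcup_{\rho} X_{\rho}$ satisfies
\begin{displaymath} \mu(X) \lesssim \sum_{\rho < \rho_{0}} \rho^{\eta t}\log^{2}(1/\rho), \end{displaymath}
so $\mu(X) < \varepsilon$ if $\rho_{0}$ is small enough.

For $\rho \leq \min\{D,\rho_{0}\}$, define
\begin{displaymath} E_{D}(\rho) := \int_{\calL_{\rho,D} \cap (B \setminus X_{\rho})^{2}} \psi_{\rho}(f_{p}(x) - f_{p}(y)) \, d\mu^{2}. \end{displaymath}
At the top scale $\rho = \min\{D,\rho_{0}\}$, this is $\lesssim \rho_{0}^{-m}D^{t - m}$. Let $\rho$ be smaller. Since $\psi \geq 0$ and the domain of integration shrinks with $\rho$, the difference $E_{D}(\rho) - E_{D}(2\rho)$ is at most the integral of $(\psi_{\rho} - \psi_{2\rho})(f_{p}(x) - f_{p}(y))$ over the smaller domain. Use Fourier inversion, with \eqref{outside} for $|\xi| > 1/D$ and \eqref{vanish} for $|\xi| \leq 1/D$. The result is
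\begin{displaymath} E_{D}(\rho) - E_{D}(2\rho) \lesssim S_{\rho,D}(p) := \ell^{-2n}\sum_{\rho \leq r < D} \Big(\frac{\rho}{r}\Big)^{2}M_{\rho,r,D}(p) + \Big(\frac{\rho}{D}\Big)^{2}D^{t - m}. \end{displaymath}
Since $v + \kappa - m \leq t - m \leq 1$, both $(\rho/r)^{2}r^{v + \kappa - m}$ and $(\rho/D)^{2}D^{t - m}$ are at most $\rho^{v + \kappa - m}$. Choose $\eta$ so that $(C + 2n)\eta \leq c$, with $C$ from Lemma \ref{variance}. As $3c < \kappa/4$, the lemma gives
\begin{displaymath} \int \sum_{D > \rho} D^{-c}S_{\rho,D} \, d\nu \lesssim \rho^{v + 3\kappa/4 - m}. \end{displaymath}
Consequently, $\sum_{D > \rho} D^{-c}S_{\rho,D}(p) \lesssim_{p} \rho^{v + \kappa/2 - m}$ for all $\rho$, for $\nu$-almost every $p$. For such $p$ and $\delta < \rho_{0}$, summing the increments gives
\begin{displaymath} \sum_{D > \delta} D^{-c}E_{D}(\delta) \lesssim_{p,\rho_{0}} \sum_{\delta < D \leq 1} D^{t - m - c} + \sum_{\delta \leq \rho \leq 1} \rho^{v + \kappa/2 - m} \lesssim 1 + \delta^{v + \kappa/3 - m}. \end{displaymath}
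On $\calC_{\delta}$ we have $\psi_{\delta}(f_{p}(x) - f_{p}(y)) \geq \delta^{-m}$, so this takes care of the pairs with $|x - y| > \delta$. The others contribute $\lesssim \delta^{t - c} \leq \delta^{v + \kappa/3}$.
\end{proof}

\subsection{Light pairs} We need a thin family containing the pairs that $f_{p}$ nearly identifies. Write $N(z,w) = \{z' \in Z_{D} : d(z,z') \leq w\}$. Given $A \geq 1$, consider the following conditions on $z = (x,y) \in Z_{D}$:
\begin{align} \mu\{x' : (x',y') \in N(z,w) \text{ for some } y'\} & \leq Aw^{v}, \tag{L1}\\
\mu\{y' : (x,y') \in N(z,w)\} & \leq A(wD)^{v}. \tag{L2} \end{align}
We say that such a condition holds \emph{at level $\rho$}, if it holds for both $z$ and $\bar{z}$, for all dyadic $w \geq \rho/D$. These are Borel conditions, since the sets involved are jointly $\sigma$-compact.

\begin{lemma}\label{collide} There is a constant $C_{\ast}$ with the following property. Let $p \in \spt \nu$, let $x,y \in G^{v}_{A/C_{\ast}}(p)$ with $z = (x,y) \in Z_{D}$, and assume that $f_{p}(x),f_{p}(y)$ lie in a common $\delta$-cube. Then $z$ satisfies \textup{(L2)} at level $\delta$. In case \textup{(F)}, it also satisfies \textup{(L1)} at level $\delta$.
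\end{lemma}

\begin{proof} Let $w \geq \delta/D$ and $z' = (x',y') \in N(z,w)$. The trick is to use a coordinate $f$ of $f_{p}$ as a test function. Since $|\Delta_{z}f| \lesssim w$, we have $|\Delta_{z'}f| \lesssim w$. For $x' = x$, this says that $|f_{p}(y') - f_{p}(x)| \lesssim wD$, and (L2) follows.

In case (F), we may also test with $h = (f - f(x))l$, where $l$ is the linear function $\xi \mapsto \xi \cdot e_{z'}$. We have $|\Delta_{z}h| \lesssim w$, and
\begin{displaymath} \Delta_{z'}h = f(x') - f(x) + l(y')\Delta_{z'}f. \end{displaymath}
Hence $|f_{p}(x') - f_{p}(x)| \lesssim w$, and (L1) follows. The same applies to $\bar{z}$.
\end{proof}

\begin{lemma}\label{fibre} Assume that all the pairs in a Borel set $\calL \subset Z_{D}$ satisfy \textup{(L2)} at level $\rho$. Let $r \geq \rho$ and $w = r/D$. Then, for any $z \in Z_{D}$ and $x' \in B$,
\begin{displaymath} \mu\{y' : (x',y') \in \calL \cap N(z,w)\} \lesssim \min\{r^{v},w^{t}\} \leq r^{v^{2}/t}w^{t - v}. \end{displaymath}
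\end{lemma}

\begin{proof} If the set contains a point $y_{0}$, write $z_{0} = (x',y_{0})$. Every other pair $z' = (x',y')$ in question lies in $N(z_{0},2w)$, and (L2) for $z_{0}$ gives the bound $r^{v}$. Linear test functions give $|e_{z'} - e_{z_{0}}| \lesssim w$. Testing with $|\cdot - x'|^{2}$ in case (F), or with the real and imaginary parts of the complex square in case (Q), then yields $|y' - y_{0}| \lesssim w$. This gives the bound $w^{t}$. The last inequality takes a geometric mean with weights $v/t$ and $1 - v/t$.
\end{proof}

The exponents have been chosen so that, with $w = r/D$,
\begin{equation}\label{count} D^{t}w^{v} \cdot r^{v^{2}/t}w^{t - v} = r^{t + v^{2}/t} = r^{2v + 2\kappa}. \end{equation}

\begin{proof}[Proof of Proposition \ref{step} in case \textup{(F)}] Let $\calL_{\rho,D}$ consist of the pairs satisfying (L1) and (L2) at level $\rho$. To bound the measure in \eqref{thin}, integrate in $y'$ using Lemma \ref{fibre}, then in $x'$ using (L1), and finally in $z$. By \eqref{count}, the family is thin.

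Apply Proposition \ref{energy} for every integer $A$. If $p$ is $v$-regular and outside the resulting null sets, then $G = G^{v}_{A/C_{\ast}}(p) \setminus X$ has measure as close to one as we like. By Lemma \ref{collide}, every pair in $G \times G$ mapped into a common dyadic $\delta$-cube belongs to $\calC_{\delta}$. This gives \eqref{goal}, and Lemma \ref{enough} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{quad}}

It remains to prove Proposition \ref{step} in case (Q). The proof of (L1) used a cubic test function, which is no longer available. In complex notation, the functional $\Delta_{z}$ takes the values $e_{z}$ and $e_{z}(x + y)$ on the identity and the square. So, $d(z,z') \leq w$ only tells us that
\begin{equation}\label{concentric} |e_{z} - e_{z'}| \lesssim w \quad \text{and} \quad |(x + y) - (x' + y')| \lesssim w. \end{equation}
Thus $x'$ may be anywhere near the line through $x$ and $y$, and we have to count nearly collinear triples. There are too many of these if, say, $\mu$ lives on a line. We first show that the count is right once a few directions are discarded at each point. We then show that the discarded pairs are harmless.

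\subsection{Collinear triples} Parametrise directions by $\theta \in \R/\Z$, the angle being $\pi\theta$. Parametrise lines by $(\theta,b) \in [0,1) \times \R$, where $b$ is the signed distance to the origin. A \emph{$\sigma$-tube} is the set of lines corresponding to a dyadic square of side $\sigma$. A tube \emph{passes through} $x$, if one of its lines does. A \emph{$(\sigma,s)$-set} is a $\sigma$-separated set $P$ with $\card (P \cap B(x,r)) \lesssim (r/\sigma)^{s}$ for all $x$ and $r \geq \sigma$. By \cite[Proposition A.1]{FO}, every bounded set $Y$ contains a $(\sigma,s)$-set of cardinality $\gtrsim \sigma^{-s}\calH^{s}_{\infty}(Y)$.

We state the main theorem of Wang and Wu \cite{WW} for $s \leq 1$, after point-line duality.

\begin{thm}[Two-ends Furstenberg estimate]\label{twoEnds} Let $0 < s \leq 1$ and $\varepsilon > 0$. There is $\varepsilon_{1} \in (0,1)$ such that the following holds for all $\varepsilon_{2} \in (0,\varepsilon_{1})$, all dyadic $\sigma \leq 1$ and all $R,\Theta \geq 1$. Let $P \subset B(0,1)$ be a $(\sigma,s)$-set. For each $x \in P$, let $Y(x)$ be a family of at least $R$ dyadic $\sigma$-arcs of directions such that
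\begin{itemize}
\item[(a)] every arc of length $\sigma^{\varepsilon_{1}}$ meets at most $\sigma^{\varepsilon_{2}}\card Y(x)$ members of $Y(x)$,
\item[(b)] every arc of length $r \geq \sigma$ meets at most $\Theta(r/\sigma)^{s}$ members of $Y(x)$.
\end{itemize}
Let $\calT$ be a family of $\sigma$-tubes containing, for every $x \in P$ and every arc in $Y(x)$, a tube through $x$ with directions in that arc. Then
\begin{displaymath} \card \calT \gtrsim \sigma^{\varepsilon}(R\sigma^{s}/\Theta)^{1/2} \cdot R \card P. \end{displaymath}
\end{thm}

Let $\omega$ be a measure on $B(0,1)$ with total mass $\|\omega\|$, and suppose that each point $x$ has been given a family $\Gamma(x)$ of arcs of directions. We say that $x$ is \emph{available} to a $\sigma$-tube $T$, if $x$ lies on a line of $T$ whose direction is in no arc $J \in \Gamma(x)$ with $|J| \geq \sigma$. Let $\m(T)$ be the $\omega$-measure of the points available to $T$. Let $\pp(T)$ be the $\omega^{2}$-measure of the pairs $(x,y)$ with $|x - y| \geq 1/4$ which span a line of $T$ whose direction is in no arc $J \in \Gamma(x) \cup \Gamma(y)$ with $|J| \geq \sigma$.

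\begin{proposition}\label{triples} Let $0 \leq v < s \leq 1$ and $0 < \beta < 1$. There is $C_{1} = C_{1}(s,v,\beta) \geq 1$ with the following property. If $\omega(B(x,r)) \leq C_{0}r^{s}$ for all balls, and $0 < \vartheta < 1$, then there are countable families $\Gamma(x)$, Borel in $x$, such that $\sum_{J \in \Gamma(x)} |J|^{\beta} \leq \vartheta$, and
\begin{displaymath} \sum_{\sigma\text{-tubes } T} \m(T)\pp(T) \lesssim \vartheta^{-C_{1}}\sigma^{v}\|\omega\| \end{displaymath}
for all dyadic $\sigma \leq 1$. The implicit constant depends only on $C_{0},s,v,\beta$.
\end{proposition}

\begin{proof} Let $\varepsilon = (s - v)/4$, take $\varepsilon_{1}$ from Theorem \ref{twoEnds}, and let $\varepsilon_{2} = \beta\varepsilon_{1}/2$. Fix a power of two $H$ so large that $\sum_{2^{j} \geq H} 2^{-j(s - v)} \leq 1/2$. We select the arcs in stages indexed by the dyadic numbers $\sigma \leq \sigma_{0}$, from large to small. At stage $\sigma$, each point receives $\lesssim \sigma^{-\varepsilon_{2}}\log^{4}(1/\sigma)$ arcs. These are unions of dyadic $\sigma$-arcs, with lengths between $\sigma^{\varepsilon_{1}}$ and $3\sigma^{\varepsilon_{1}}$. Hence $\sum_{J} |J|^{\beta} \lesssim \sigma_{0}^{\beta\varepsilon_{1}/3}$, and we may take $\sigma_{0}$ to be a small constant times a power of $\vartheta$.

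During the construction, availability, $\m$ and $\pp$ refer to all the arcs selected so far. Adding arcs can only decrease $\m$ and $\pp$. So it suffices to arrange that, at the end of stage $\sigma$,
\begin{equation}\label{induction} \sum_{\sigma\text{-tubes } T} \m(T)\pp(T) \leq (1 + C_{0}^{2})(\sigma/\sigma_{0})^{v}\|\omega\|. \end{equation}
For $\sigma > \sigma_{0}$ this holds with no arcs at all. Let $\sigma \leq \sigma_{0}$, and assume \eqref{induction} at all larger scales. At the start of the stage, record the two numbers
\begin{align*} M(T) & := \max_{H\sigma \leq \sigma' \leq 1} (\sigma/\sigma')^{s}\m(T^{\sigma'}),\\
\bb(T) & := \inf_{a \in \R^{2}} \omega\{y \text{ available to } T : |y - a| \geq 1/8\}, \end{align*}
where $T^{\sigma'}$ is the $\sigma'$-tube containing $T$. They are kept fixed during the stage. In a pair with $|x - y| \geq 1/4$, one of the points is at distance at least $1/8$ from $a$, so at all later times
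\begin{equation}\label{pairs} \pp(T) \leq 2\m(T)\min\{\m(T),\bb(T)\}. \end{equation}

\emph{Selecting the arcs.} For dyadic $\sigma^{10}/2 \leq m_{2} \leq m_{1} \leq C_{0}$, let
\begin{displaymath} \calT_{0} = \calT_{0}(m_{1},m_{2}) := \{T : M(T) \leq 2m_{1} \text{ and } \bb(T) \geq m_{2}\}. \end{displaymath}
We claim that the directions of the tubes of $\calT_{0}$ through any point $x$ satisfy (b) with $\Theta \lesssim m_{1}/m_{2}$. For $r \leq H\sigma$ this is trivial. For larger $r$, the tubes through $x$ with directions in an $r$-arc lie in $\lesssim 1$ tubes of a dyadic width comparable to $r$, each with available mass $\lesssim m_{1}(r/\sigma)^{s}$ at the start of the stage. Each of our $\sigma$-tubes had available mass at least $m_{2}$ at distance at least $1/8$ from $x$, and there they have bounded overlap. This proves the claim.

We now define $\calT_{0} \supset \calT_{1} \supset \ldots$. Given $\calT_{j}$, let $Y(x)$ be the family of direction arcs of the tubes in $\calT_{j}$ to which $x$ is available. As long as some arc violates (a), add the union of the dyadic $\sigma$-arcs meeting it to $\Gamma(x)$, and update $Y(x)$. Each step removes a $\sigma^{\varepsilon_{2}}$-fraction of $Y(x)$, so there are $\lesssim \sigma^{-\varepsilon_{2}}\log(1/\sigma)$ steps. Afterwards $Y(x)$ is empty or satisfies (a).

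For dyadic $R \geq 1$, let $W_{R} = \{x \in B(0,1) : R \leq \card Y(x) < 2R\}$. This set contains a $(\sigma,s)$-set of cardinality $\gtrsim \sigma^{-s}\omega(W_{R})$, so Theorem \ref{twoEnds} gives
\begin{displaymath} R^{3/2}\omega(W_{R}) \lesssim \sigma^{s/2 - \varepsilon}\Theta^{1/2}\card \calT_{j}. \end{displaymath}
It follows that
\begin{displaymath} \sum_{T \in \calT_{j}} \m(T) \lesssim \sum_{R} R\omega(W_{R}) \lesssim \log(1/\sigma)\big[\sigma^{s - 2\varepsilon}\Theta\|\omega\|(\card \calT_{j})^{2}\big]^{1/3}. \end{displaymath}
Let $\calT_{j + 1} = \{T \in \calT_{j} : \m(T) \geq m_{1}\}$. Then $(\card \calT_{j + 1})^{3} \leq N(\card \calT_{j})^{2}$, where
\begin{displaymath} N \lesssim \log^{3}(1/\sigma)\sigma^{s - 2\varepsilon}m_{1}^{-2}m_{2}^{-1}\|\omega\|. \end{displaymath}
So the family is halved in every round, until it has at most $8N$ members. This takes $\lesssim \log(1/\sigma)$ rounds. We carry out the procedure for each of the $\lesssim \log^{2}(1/\sigma)$ pairs $(m_{1},m_{2})$ in turn, and this ends the stage. At that point, at most $8N$ tubes in $\calT_{0}(m_{1},m_{2})$ have $\m(T) \geq m_{1}$.

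\emph{Verifying \eqref{induction}.} The tubes with $\m(T) < M(T)$ contribute at most
\begin{displaymath} \sum_{H\sigma \leq \sigma' \leq 1} (\sigma/\sigma')^{s}(1 + C_{0}^{2})(\sigma'/\sigma_{0})^{v}\|\omega\|, \end{displaymath}
by the induction hypothesis. This is at most half of the right hand side of \eqref{induction}. By \eqref{pairs}, the tubes with $\min\{\m(T),\bb(T)\} < \sigma^{10}$ contribute $\lesssim \sigma^{8}\|\omega\|$. Any other tube satisfies $m_{1} \leq \m(T) < 2m_{1}$ and $m_{2} \leq \min\{\m(T),\bb(T)\} < 2m_{2}$ for one of our pairs $(m_{1},m_{2})$. It then belongs to $\calT_{0}(m_{1},m_{2})$, and contributes $\lesssim m_{1}^{2}m_{2}$ by \eqref{pairs}. The total from these tubes is $\lesssim \log^{5}(1/\sigma)\sigma^{s - 2\varepsilon}\|\omega\|$. Since $s - 2\varepsilon > v$, \eqref{induction} follows if $\sigma_{0}$ is small enough.
\end{proof}

\subsection{A thin family} We return to the setting of Proposition \ref{step}. Put
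\begin{displaymath} s := \min\{t,1\}, \qquad b := s/10, \qquad \beta := \min\{c/3,b/10\}, \end{displaymath}
and fix a small $\vartheta > 0$. For a dyadic square $S$ of side $D$, let $B_{S}$ be the concentric disc of radius $2D$. Let $\omega_{S}$ be the image of $D^{-t}\mu|_{B_{S}}$ under the homothety taking $B_{S}$ to $B(0,1)$. Apply Proposition \ref{triples} to $\omega_{S}$, with $\vartheta D^{(t - v)/C_{1}}$ in place of $\vartheta$. Let $\Gamma_{D}(x)$ consist of all the arcs assigned to $x$ by the $\lesssim 1$ discs $B_{S}$ containing it. Then
\begin{equation}\label{budget} \sum_{D \leq 1} \sum_{J \in \Gamma_{D}(x)} |J|^{\beta} \lesssim \vartheta, \qquad x \in B, \end{equation}
with a constant independent of $\vartheta$. Given $A$, let $\calL_{\rho,D}$ consist of the pairs $(x,y) \in Z_{D}$ which satisfy (L2) at level $\rho$, and whose direction lies in no arc $J \in \Gamma_{D}(x) \cup \Gamma_{D}(y)$ with $|J| \geq \rho/D$.

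\begin{lemma}\label{quadThin} For every $A$ and $\vartheta$, the family $\calL_{\rho,D}$ is thin.
\end{lemma}

\begin{proof} It suffices to check \eqref{thin} for dyadic $r \geq \rho$. Write $w = r/D$. If $w \geq D$, then $d(z,z') \leq w$ forces $|x - x'| \lesssim w$ by \eqref{concentric}. So $x'$ is confined to a set of measure $\lesssim \min\{1,w^{t}\} \leq w^{v}$, and we conclude by Lemma \ref{fibre} and \eqref{count}.

Let $w < D$, and put $\sigma = w/D$. Partition $\calV^{\ast}$ into cubes $\mathcal{Q}$ of side $w$. Let $\tau(\mathcal{Q},S,T)$ be the $\mu^{2}$-measure of the pairs $z = (x,y) \in \calL_{\rho,D}$ such that $\Delta_{z} \in \mathcal{Q}$, the point $x$ lies in the $D$-square $S$, and the line through $x$ and $y$ belongs to the $\sigma$-tube $T$ after rescaling $B_{S}$. By \eqref{concentric}, only $\lesssim 1$ pairs $(S,T)$ occur for a given $\mathcal{Q}$. By the Cauchy-Schwarz inequality, the measure in \eqref{thin} is therefore $\lesssim \sum \tau(\mathcal{Q},S,T)^{2}$.

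Write $\m_{S},\pp_{S}$ for the quantities associated with $\omega_{S}$. Since $\sigma \geq \rho/D$, the pairs in $\calL_{\rho,D}$ avoid all the arcs relevant at scale $\sigma$. Using Lemma \ref{fibre} for the first estimate, we get
\begin{displaymath} \tau(\mathcal{Q},S,T) \lesssim D^{t}\m_{S}(T)r^{v^{2}/t}w^{t - v} \quad \text{and} \quad \sum_{\mathcal{Q}} \tau(\mathcal{Q},S,T) \leq D^{2t}\pp_{S}(T). \end{displaymath}
Finally, Proposition \ref{triples} and $\sum_{S} \|\omega_{S}\| \lesssim D^{-t}$ give
\begin{displaymath} D^{3t}\sum_{S,T} \m_{S}(T)\pp_{S}(T) \lesssim_{\vartheta} D^{3t}D^{-(t - v)}\sigma^{v}D^{-t} = D^{t}w^{v}. \end{displaymath}
An application of \eqref{count} completes the proof.
\end{proof}

\subsection{The discarded pairs} The level curves of a typical $p$ are rarely tangent to the discarded directions. This follows from the next lemma, where $\partial_{e}$ is the directional derivative.

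\begin{lemma}\label{slab} For $\mu$-almost every $x$, there is $C(x) < \infty$ such that
\begin{displaymath} \nu\{p : |\partial_{e}p(x)| \leq \tau\} \leq C(x)\tau^{b}, \qquad e \in S^{1},\: \tau > 0. \end{displaymath}
\end{lemma}

\begin{proof} Let $x \neq x'$. Any two unit-size gradients at $x$ and $x'$ are attained by some $\Rea(\alpha_{2}z^{2} + \alpha_{1}z) \in \calV$ of norm $\lesssim |x - x'|^{-1}$. So, if $|x - x'| \geq \tau^{1/2}$, the intersection of the slabs $\{|\partial_{e}p(x)| \leq \tau\}$ and $\{|\partial_{e'}p(x')| \leq \tau\}$ lies within distance $\lesssim \tau^{1/2}$ of a subspace of codimension two. Since $\nu(B(p,r)) \lesssim r^{L - 3/2}$, the intersection has $\nu$-measure $\lesssim \tau^{1/4}$.

Let $F_{\tau}$ be the set of points $x$ for which some such slab has measure at least $\tau^{b}$. If $F_{\tau}$ contained $\lceil 2\tau^{-b} \rceil$ points with mutual distances at least $\tau^{1/2}$, the union of their slabs would have measure at least $2 - C\tau^{1/4 - 2b}$. This is absurd for small $\tau$. Hence $\mu(F_{\tau}) \lesssim \tau^{t/2 - b}$, and the Borel-Cantelli lemma over dyadic $\tau$ completes the proof.
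\end{proof}

\begin{proof}[Proof of Proposition \ref{step} in case \textup{(Q)}] For an arc $J$, let $e_{J}$ be a unit vector in its middle direction. Define
\begin{displaymath} X_{\vartheta}(p) := \{x : |\partial_{e_{J}}p(x)| \leq |J|^{1/10} \text{ for some } D \text{ and } J \in \Gamma_{D}(x)\}. \end{displaymath}
By Lemma \ref{slab} and \eqref{budget}, we have $\nu\{p : x \in X_{\vartheta}(p)\} \lesssim C(x)\vartheta$ for $\mu$-almost every $x$. By dominated convergence, there is a sequence $\vartheta \to 0$ along which $\mu(X_{\vartheta}(p)) \to 0$ for $\nu$-almost every $p$. Apply Proposition \ref{energy} to the families of Lemma \ref{quadThin}, for all $\vartheta$ in this sequence and all integers $A$. If $p \in \spt \nu$ is $v$-regular and outside the resulting null sets, then
\begin{displaymath} G := G^{v}_{A/C_{\ast}}(p) \setminus (X \cup X_{\vartheta}(p)) \end{displaymath}
has measure as close to one as we like, with $\vartheta$ as small as we like. We verify \eqref{goal}.

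For a dyadic interval $I$ of length $\delta$, let $\mu_{I}$ be the restriction of $\mu$ to $G \cap p^{-1}(I)$, and write
\begin{displaymath} \mathcal{E}_{I} := \int |x - y|^{-c} \, d\mu_{I}^{2} < \infty. \end{displaymath}
Note that $\mu_{I}(B(y,r)) \lesssim r^{c/2}\mathcal{E}_{I}^{1/2}$ for every disc. Consider a pair $x,y \in G \cap p^{-1}(I)$ which is not in $\calC_{\delta}$, and let $(x,y) \in Z_{D}$. By Lemma \ref{collide}, it satisfies (L2) at level $\delta$. So, after possibly exchanging $x$ and $y$, its direction lies in an arc $J \in \Gamma_{D}(x)$ with $|J| \geq \delta/D$. Write $y = x + \lambda e$, where $e \in S^{1}$, $|e - e_{J}| \lesssim |J|$ and $D/2 < |\lambda| \leq D$. If $p_{2}$ is the quadratic part of $p$, then $p(y) - p(x) = \lambda\partial_{e}p(x) + \lambda^{2}p_{2}(e)$. Therefore
\begin{displaymath} |\partial_{e_{J}}p(x) + \lambda p_{2}(e_{J})| \lesssim |J|. \end{displaymath}
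The first term exceeds $|J|^{1/10}$ in absolute value, and $|J|$ is small by \eqref{budget}. Hence $D \gtrsim |J|^{1/10}$ and $|p_{2}(e_{J})| \gtrsim |J|^{1/10}$. It follows that $y$ lies in a disc of radius $\lesssim |J|^{9/10}$ determined by $p,x$ and $J$. The contribution to $\mathcal{E}_{I}$ of all the pairs outside $\calC_{\delta}$ is thus
\begin{displaymath} \lesssim \int \sum_{D}\sum_{J \in \Gamma_{D}(x)} |J|^{-c/10}|J|^{9c/20}\mathcal{E}_{I}^{1/2} \, d\mu_{I}(x) \lesssim \vartheta\mathcal{E}_{I}, \end{displaymath}
by \eqref{budget} and $\beta \leq c/3$. The constant here does not depend on $\vartheta$, so for small $\vartheta$ this is at most $\mathcal{E}_{I}/2$. Absorbing it, summing over $I$ and using Proposition \ref{energy}, we obtain
\begin{displaymath} \sum_{I} \mu(G \cap p^{-1}(I))^{2} \leq \sum_{I} \mathcal{E}_{I} \leq 2\int_{\calC_{\delta}} |x - y|^{-c} \, d\mu^{2} \lesssim \delta + \delta^{v + \kappa/3}. \end{displaymath}
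This is \eqref{goal}. By Lemma \ref{enough}, the proofs of Proposition \ref{step} and Theorem \ref{quad} are complete.
\end{proof}

\section{Open questions}

\begin{question} Does almost every polynomial map of degree $n - m + 1$ remove all the exceptional orthogonal projections from $\R^{n}$ onto $m$-planes? Theorem \ref{main} settles $(n,m) = (2,1)$. In the other cases we need degree $4(n - m) - 1$.
\end{question}

\begin{question} What is the sharp bound in \eqref{aBound}? Does Theorem \ref{main} remain true for almost every \textbf{real} $a$, or with $\varphi_{a}$ replaced by the inversion $z \mapsto (z - a)^{-1}$? For inversions, the second derivatives of the phase in \eqref{osc} are not controlled by its gradient, and our argument breaks down.
\end{question}

\end{document}
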